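\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\title{The Hilbert--Schmidt stability radius is linear for lamplighter groups and polynomial for free metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
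\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SRad}{SRad}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Hilbert--Schmidt stability radius of the lamplighter group is linear. This closes the gap between the linear lower bound and the upper bound of degree $21$ found by Dogon and Vidick. We also prove that free metabelian groups of finite rank and wreath products of finitely generated abelian groups are polynomially Hilbert--Schmidt stable, whereas the lamplighter group over a non-abelian free group is not Hilbert--Schmidt stable at all. The upper bounds use a periodization of almost representations resembling the one that Levit--Lubotzky and Ishikura apply to invariant random subgroups.
\end{abstract}

\section{Introduction}

Many groups are now known to be Hilbert--Schmidt stable, but most of the proofs rest on compactness and give no bounds. In this paper we obtain bounds for several families of infinitely presented metabelian groups. For the stability radius of the lamplighter group our bound is optimal.

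\begin{dfn}
The \textit{normalized Hilbert--Schmidt norm} of an $n\times n$ matrix is $\|X\|_2=(\frac1n\Tr X^*X)^{1/2}$. Let $G$ be a group with a finite generating set $S$. A map $\pi:S\to U(n)$ is an \textit{$(r,\delta)$-representation} if $\|\pi(w)-1\|_2\le\delta$ for every word $w$ of length at most $r$ that is trivial in $G$. It is \textit{$\eps$-correctable} if some homomorphism $\rho:G\to U(n)$ satisfies $\|\pi(s)-\rho(s)\|_2\le\eps$ for all $s\in S$.
\end{dfn}

\begin{dfn}
The group $G$ is \textit{Hilbert--Schmidt stable} (or \textit{HS-stable}) if for every $\eps>0$ there are $r$ and $\delta>0$ such that all $(r,\delta)$-representations are $\eps$-correctable. The least possible $r$ for $\eps=1/x$ is the \textit{stability radius} $\SRad_G(x)$. We call $G$ \textit{polynomially HS-stable} if there is $C$ such that $r=\eps^{-C}$ and $\delta=\eps^C$ work for all $\eps\le1/2$.
\end{dfn}

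A change of $S$ affects only the constants in what follows. Our first result determines the stability radius of lamplighter groups.

\begin{thm}\label{A}
Let $A$ be a non-trivial finitely generated abelian group. There is $C$ such that
\[
x/C\le\SRad_{A\wr\Z}(x)\le Cx\qquad(x\ge C).
\]
Moreover, every $(C/\eps,\eps^C)$-representation is $\eps$-correctable for $\eps\le1/2$. If $A$ is finite, then $\eps^C$ can be replaced by $\eps^{3/2}/C$.
\end{thm}

Polynomial bounds persist in higher rank and for non-split extensions.

\begin{thm}\label{B}
The free metabelian groups $F_d/F_d''$ and the wreath products $A\wr Q$ of finitely generated abelian groups are polynomially HS-stable.
\end{thm}

Over a free base group, stability is lost altogether.

\begin{thm}\label{C}
Let $A$ be a non-trivial finitely generated abelian group. Let $\Gamma$ be a finitely generated group with arbitrarily large finite quotients whose Cayley graphs form a family of expanders, for example a non-abelian free group. Then $A\wr\Gamma$ is not HS-stable.
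\end{thm}

Quantitative HS-stability was first established for almost commuting unitaries \cite{G10} and for finite groups \cite{GH17}. For amenable groups, Hadwin and Shulman \cite{HS18} reduced HS-stability to the approximation of characters by finite-dimensional traces. Levit and Vigdorovich \cite{LV22} used this criterion to prove that free metabelian groups and wreath products $A\wr\Z^d$ are HS-stable. The criterion passes through an ultraproduct and is not effective.

The stability radius was introduced by Dogon, Levit and Vigdorovich \cite{DLV24}. They showed that it can grow arbitrarily fast, and asked for an explicit upper bound for some infinitely presented group \cite[Question 12.10]{DLV24}. The first such bound is recent.

\begin{thm}[{\cite[Theorem 1.2 and the appendix]{DV26}}]\label{DV}
There is $C$ such that every $(C\eps^{-21},\eps^{70}/C)$-representation of $\Z/2\wr\Z$ is $\eps$-correctable. The stability radius of $\Z/2\wr\Z$ is at least linear.
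\end{thm}

Dogon and Vidick note that their proof covers every finite abelian lamp group. Theorem \ref{A} replaces their exponents $21$ and $70$ by $1$ and $3/2$. As far as we know, no bound was available for infinite lamp groups, for $A\wr\Z^d$ with $d\ge2$, or for non-abelian free metabelian groups.

\begin{rmk}
We do not know whether the exponent $3/2$ is optimal. The exponents in Theorem \ref{B} depend on the group, and we have not tried to optimize them.
\end{rmk}

The proofs of our upper bounds resemble in outline the proofs of permutation stability by Levit and Lubotzky \cite{LL22} and by Ishikura \cite{I23}. There one keeps a given subgroup of periods in $\Z^d$ and makes the remaining directions periodic, so that the data on a large box are unchanged. Ishikura does this for free metabelian groups by means of the ordered lift of $\Z^d$ and division with remainder. We work with the joint eigenspaces of an almost representation. In rank one, the analogue of division by $s^k-1$ is the periodization of a word (Proposition \ref{local}). In higher rank, the ordered lift carries a basis of one eigenspace over a whole tile (Section \ref{mono}). The tiles are then closed up by a theorem of Becker and Mosheiff \cite{BM21}, which takes the place of the module computations of \cite{I23}.

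Two difficulties have no counterpart in \cite{LL22,I23}. First, closing a tower of height $h$ at its top costs $h^{-1/2}$ in the Hilbert--Schmidt norm, which would only give a quadratic radius. We spread the correction over the tower by Berg's technique \cite{B74}, and this requires towers with a second moment bound (Proposition \ref{blocks}). Second, the periods of an eigenspace act on it projectively, and we treat this action by induction on the rank. The use of almost equivariant spectral projections and of towers follows \cite{DV26}.

\textbf{Organization of the paper.} Section \ref{tools} collects facts on almost commuting unitaries. Section \ref{div} divides sequences into blocks, and Section \ref{pfA} deduces the upper bounds of Theorem \ref{A}. In Section \ref{mono} we construct monomial bases, which give Theorem \ref{B} in Section \ref{pfB}. The lower bound of Theorem \ref{A} and Theorem \ref{C} are proved in Section \ref{low}.

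\section{Almost commuting unitaries}\label{tools}

Throughout, $\cH$ is a Hilbert space of finite dimension $n$, $\tr=\frac1n\Tr$, and $\|X\|_F=\sqrt n\|X\|_2$. Distances between operators refer to $\|\cdot\|_2$ unless stated otherwise. We say that $X$ and $Y$ \textit{commute up to $\delta$} if $\|XY-YX\|_2\le\delta$. The letter $C$ denotes a constant that may change from line to line. It never depends on $n$ or on the size of an alphabet $\Sigma$.

\subsection{Measurements}

A \textit{measurement} is a finite family $E=(E_x)$ of projections with sum $1$. For two measurements with the same index set we put
\[
d(E,F)^2=\sum_x\|E_x-F_x\|_2^2=2-2\sum_x\tr(E_xF_x).
\]

\begin{lem}\label{meas}
Let $E,F$ be measurements and let $P,Q$ be projections.
\begin{enumerate}
\item Merging indices does not increase $d(E,F)$.
\item If $E,F$ are the spectral measurements of representations $\rho,\rho'$ of a finite abelian group, then $d(E,F)^2$ is the average of $\|\rho(g)-\rho'(g)\|_2^2$.
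\item We have $|\rk P-\rk Q|\le\|P-Q\|_F^2$.
\item If $\rk E_x=\rk F_x$ for all $x$, then some unitary $V$ satisfies $VE_xV^*=F_x$ for all $x$ and $\|V-1\|_2\le d(E,F)$.
\item Let $\cB$ be an orthonormal basis of $P\cH$. There are an orthonormal basis $\cB'$ of $Q\cH$ and a matching $\xi\leftrightarrow\xi'$ between $\cB$ and $\cB'$ such that at most $\|P-Q\|_F^2$ vectors are unmatched and $\sum\|\xi-\xi'\|^2\le4\|P-Q\|_F^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the second formula for $d$, part (ii) is Parseval's identity, and (iii) follows from $\Tr PQ\le\min(\rk P,\rk Q)$. If $\rk P=\rk Q$, write $QP=V|QP|$ with $V$ a partial isometry from $P\cH$ onto $Q\cH$. Then $\Tr V=\Tr|QP|\ge\Tr PQ$, so $\|V-P\|_F\le\|P-Q\|_F$. Summing such partial isometries gives (iv). For (v), first discard $|\rk P-\rk Q|$ basis vectors from the larger space. By (iii) this at most doubles $\|P-Q\|_F$.
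\end{proof}

\subsection{Two stability theorems}

\begin{thm}[\cite{GH17}, see also \cite{DOT19}]\label{GH}
Let $\Gamma$ be a finite group, and let $\phi:\Gamma\to U(n)$ satisfy $\|\phi(gh)-\phi(g)\phi(h)\|_2\le\delta$ for all $g,h$. There are $n\le n'\le(1+C\delta^2)n$, an isometry $V:\mathbb C^n\to\mathbb C^{n'}$ and a representation $\rho_0:\Gamma\to U(n')$ with $\|\phi(g)-V^*\rho_0(g)V\|_2\le C\delta$ for all $g$. The constant $C$ is absolute.
\end{thm}

\begin{cor}\label{GHab}
If in addition $\Gamma$ is abelian, then some representation $\rho:\Gamma\to U(n)$ satisfies $\|\phi(g)-\rho(g)\|_2\le C\delta$ for all $g$.
\end{cor}

\begin{proof}
Choose an $n$-dimensional $\rho_0$-invariant subspace $W$. There is an isometry $V'$ of $\mathbb C^n$ onto $W$ that agrees with $V$ on $V^{-1}(W)$, a subspace of codimension at most $n'-n$. Take $\rho=V'^*\rho_0V'$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.16]{BM21}}]\label{BM}
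Fix a finite presentation of an abelian group $Q$. There are $C$ and $0<\beta\le1$ with the following property. If permutations of a finite set satisfy each relator outside a proportion $\delta$ of the points, then changing them on a proportion at most $C\delta^\beta$ gives an action of $Q$ on the same set.
\end{thm}

\subsection{Rounding}

For a unitary $v$ and $k\ge1$, rounding the eigenvalues to $k$-th roots of unity moves $v$ by at most $C\|v^k-1\|_2$. We call this \textit{fixing the order} of $v$. The next lemma is a rounding that respects approximate relations. Write $v^X=X^{-1}vX$.

\begin{lem}\label{round}
Let $k\ge2$ and $0<\delta\le1$, and put $\gamma=C\sqrt k\,\delta^{1/5}$. To each unitary $v$ one can assign a unitary $\tilde v$ with $\tilde v^k=1$ and $\|\tilde v-v\|_2\le C/k$ such that the following hold for all unitaries $v,w,X,Y$ and all $a,b\in\Z$.
\begin{enumerate}
\item If $v^X$ and $w^Y$ commute up to $\delta$, then $(\tilde v^a)^X$ and $(\tilde w^b)^Y$ commute up to $\gamma$.
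\item If $\|v^X-v^Y\|_2\le\delta$, then $\|(\tilde v^a)^X-(\tilde v^a)^Y\|_2\le\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut the circle into $k$ equal arcs. By averaging over rotations, we may assume that a proportion at most $Ck\delta^{2/5}$ of the eigenvalues of $v$ lie within $\delta^{2/5}$ of an endpoint. Let $f$ map each arc to a $k$-th root of unity in it, and put $\tilde v=f(v)$. Interpolating $f^a$ near the endpoints shows that $\tilde v^a$ is within $C\sqrt k\,\delta^{1/5}$ of $g(v)$ for a $C\delta^{-2/5}$-Lipschitz function $g$ with $|g|\le1$. For unitaries $v,w$ and any $T$, comparing matrix entries in eigenbases gives
\[
\|g(v)T-Tg(w)\|_2\le\operatorname{Lip}(g)\,\|vT-Tw\|_2 .
\]
Apply this twice for (i) and once for (ii).
\end{proof}

We also use correlated sampling \cite{KT02,H09}.

\begin{lem}\label{sample}
Let $(m_y)$ be a finite family of probability vectors on a finite set $\Omega$. There are random variables $\omega_y$ with laws $m_y$ such that $\mathbb P(\omega_y\ne\omega_{y'})\le\|m_y-m_{y'}\|_1$ for all $y,y'$.
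\end{lem}

\begin{proof}
Take independent uniform points $(o_j,t_j)\in\Omega\times[0,1]$, and let $\omega_y=o_j$ for the first $j$ with $t_j<m_y(o_j)$. If the first point under the graph of $\max(m_y,m_{y'})$ lies under both graphs, then $\omega_y=\omega_{y'}$.
\end{proof}

\section{Division of sequences into blocks}\label{div}

Let $\Sigma$ be a finite alphabet and $h\ge1$ an integer. Among the primitive words of length at most $2h$, fix one representative $\gamma$ of each rotation class. Fix also a power $z_\gamma$ of $\gamma$ whose length lies in $[2h,4h]$. The markers below are the minimizers of string algorithms \cite{SWA03}. The separate treatment of periodic regions is as in \cite{KK19}.

\begin{prop}\label{blocks}
There is an absolute integer $C_0$ with the following property. For every shift-invariant probability measure $\mu$ on $\Sigma^\Z$, one can assign to each $x\in\Sigma^\Z$, equivariantly, a family of disjoint intervals of $\Z$, called blocks, of length at most $C_0h$, such that the following hold.
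\begin{enumerate}
\item On each maximal interval not covered by blocks (a gap), $x$ is a concatenation of copies of a single word $\gamma$. The blocks adjacent to this gap carry the word $z_\gamma$. No block is adjacent to two gaps.
\item The restriction of $x$ to $[-C_0h,C_0h]$ determines whether $[0,g)$ is a block. If $0$ lies in a gap, it also determines $\gamma$ and the place of $0$ in its copy of $\gamma$.
\item If $g(x)$ is the length of the block containing $0$, with $g(x)=\infty$ in a gap, then $\int g^{-2}\,d\mu\le C_0/h^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The \textit{name} of a position $j$ is the word $x|_{[j-4h,j+4h]}$. Call $j$ \textit{periodic} if its name has a period at most $2h$. If two periodic positions are at distance at most $4h$, then by the Fine--Wilf theorem \cite{FW65} the union of their names has such a period. Hence $x$ repeats a single word $\gamma$ along each maximal run of periodic positions, and each maximal run of non-periodic positions has length at least $4h$. Also, two non-periodic positions at distance at most $2h$ have different names.

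Call a maximal periodic run \textit{long} if it has at least $20h$ positions. If a long run has a left end, place a block of length $|z_\gamma|$ starting at the first position of the run where a copy of $\gamma$ starts. If it has a right end, place a block of the same length ending just before the last such position. The part of the run after the first block and before the second is a gap. The maximal intervals outside these blocks and gaps are called \textit{stretches}. Each stretch has length at least $4h$. It remains to cut the stretches into blocks.

Choose a uniformly random linear order on the set of names. Call $j$ a \textit{forward marker} if all positions of $[j,j+h]$ are non-periodic and $j$ has the least name among them. Define \textit{backward markers} using $[j-h,j]$. Any $2h+1$ consecutive non-periodic positions contain a marker, namely the one with the least name. So markers occur at intervals of at most $Ch$ in every stretch.

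A given position is a forward marker with probability at most $1/(h+1)$. If $j<j'\le j+h$ are both forward markers, then the names on $[j,j'+h]$ are distinct, $j$ is least on this interval, and $j'$ is least on $[j',j'+h]$. This has probability at most $1/(h+1)^2$. The same holds for backward markers. Thus the number $N(x)$ of markers in $[-h,2h)$ satisfies $\mathbb E\,N(x)^2\le C$ for every $x$. Fix an order with $\int N^2d\mu\le C$.

Let $N_j$ be the number of markers in $[j-h,j+h]$. \textit{Keep} a marker $j$ if there is no marker in $(j,j+h/N_j)$. For every marker $j$ there is a kept marker in $[j,j+h)$. Indeed, let $j_1<\dots<j_s$ be the markers in this interval and put $j_{s+1}=j+h$. Then $j_{i+1}-j_i\ge h/s\ge h/N_{j_i}$ for some $i$.

Now cut each stretch just before every kept marker $j$ such that $[j-h,j+h]$ lies in the stretch. The resulting blocks have length at most $Ch$, and (i) and (ii) hold. A block of length less than $h$ starts at a kept marker $j$ and is followed by a marker, so its length is at least $h/N_j$. By shift-invariance,
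\[
\int g^{-2}d\mu\le\frac1{h^2}+\frac1h\int 1_{\{0\text{ is a marker}\}}N_0\,d\mu\le\frac1{h^2}+\frac1{h^2}\int N^2d\mu .
\]
This proves (iii).
\end{proof}

\section{Proof of the upper bounds in Theorem \ref{A}}\label{pfA}

\subsection{Construction of commuting lamps on an interval}

\begin{prop}\label{local}
Let $\Gamma$ be a finite abelian group, $\ell\ge1$ and $t\in U(n)$. Let $\phi:\Gamma^{[0,\ell]}\to U(n)$ satisfy $\|\phi(gg')-\phi(g)\phi(g')\|_2\le\delta$ for all $g,g'$. Assume that $\|t^{-1}\phi(g)t-\phi(g^+)\|_2\le\delta$ for all $g\in\Gamma^{[0,\ell-1]}$, where $g^+\in\Gamma^{[1,\ell]}$ is the translate of $g$.

Then there are a representation $\alpha$ of $\Gamma$ within $C\delta$ of $\phi|_{\Gamma^{\{0\}}}$ and a unitary $t_1$ within $C\sqrt\ell\,\delta$ of $t$ such that the groups $t_1^{-j}\alpha(\Gamma)t_1^j$, $0\le j\le\ell$, commute.
\end{prop}

\begin{proof}
Let $\Sigma$ be the dual of $\Gamma$. Corollary \ref{GHab} gives a representation close to $\phi$. Let $\alpha$ be its restriction to $\Gamma^{\{0\}}$ and let $E$ be its spectral measurement, indexed by words of length $\ell+1$. Let $E^-$ and $E^+$ be the measurements of the first and the last $\ell$ letters. By Lemma \ref{meas},
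\[
d(t^{-1}E^-t,E^+)\le C\delta,\qquad\sum_{v\in\Sigma^\ell}|\rk E^-_v-\rk E^+_v|\le C\delta^2n .
\]
Choose an orthonormal basis adapted to $E$. Regard a basis vector with word $w$ as an edge from the prefix of $w$ to its suffix, in a directed multigraph on $\Sigma^\ell$. By the second inequality, the edges split into closed walks and at most $C\delta^2n$ open walks.

An open walk with $k$ edges spells a word $x_1\cdots x_{k+\ell}$. Relabel its $j$-th edge by the subword of length $\ell+1$ starting at place $j$ in $(x_1\cdots x_k)^\infty$. This closes the walk, changes at most $\ell$ labels, and changes no first letter. The new labels define a measurement $F$ with $d(E,F)^2\le C\ell\delta^2$ and $\rk F^-_v=\rk F^+_v$ for all $v$. By Lemma \ref{meas}(iv), some unitary $t_1$ within $C\sqrt\ell\,\delta$ of $t$ satisfies $t_1^{-1}F^-t_1=F^+$. Conjugation by $t_1^j$ takes the first letter of $F$, which is the spectral measurement of $\alpha$, to the letter at place $j$.
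\end{proof}

\subsection{Construction of the representation}

\begin{prop}\label{berg}
Let $P=(P_\sigma)_{\sigma\in\Sigma}$ be a measurement and $t$ a unitary. Assume that the measurements $t^{-j}Pt^j$, $0\le j\le\ell$, commute. Then there is a unitary $t'$ with $\|t-t'\|_2\le C/\ell$ such that all $t'^{-j}Pt'^j$, $j\in\Z$, commute.
\end{prop}

\begin{proof}
Put $h=\lfloor\ell/(12C_0)\rfloor$ and $H=3C_0h$. We may assume $h\ge1$, since otherwise $t'=1$ will do. Regard $t^{-j}Pt^j$ as the $j$-th coordinate of $\Sigma^\Z$. Each set $S\subset\Sigma^\Z$ depending on $\ell+1$ consecutive coordinates then has a projection $E(S)$, and $tE(S)t^{-1}=E(TS)$, where $(Tx)_j=x_{j+1}$. The function $\tr E(\cdot)$ extends to a stationary Markov measure $\mu$. Apply Proposition \ref{blocks} to $\mu$. All the sets used below depend only on the coordinates in $[-2H,2H]$.

\textit{Towers.} Let $w$ range over the words on $[-H,H]$ for which a block starts at $0$. The word $w$ determines the length $g(w)$ of this block and the word it carries. It also determines whether the block is followed by a gap (an \textit{entry}), preceded by a gap (an \textit{exit}), or neither (\textit{ordinary}). Let $\cK_w$ be the range of $E([w])$, where $[w]$ is the cylinder set. Let $\cD_\gamma$ be the subspace on which $0$ lies in a gap with word $\gamma$. Then
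\[
\cH=\bigoplus_w\bigoplus_{0\le j<g(w)}t^j\cK_w\ \oplus\ \bigoplus_\gamma\cD_\gamma .
\]
Let $\cK_\gamma^{\rm en}$ and $\cK_\gamma^{\rm ex}$ be the sums of the $\cK_w$ over the entries and the exits of gaps with word $\gamma$. They have the same dimension, because $t$ maps $\cD_\gamma\oplus t^{|z_\gamma|-1}\cK^{\rm en}_\gamma$ onto $\cD_\gamma\oplus\cK^{\rm ex}_\gamma$.

\textit{Bases.} If $w$ is not an entry, split $\cK_w$ according to the word on $[-H,g(w)+H]$, and choose an orthonormal basis of each summand. This gives an \textit{outgoing} basis of $\cK_w$. The operator $t^{g(w)}$ maps each summand into a single $\cK_{w'}$, where $w'$ describes the next block. If $w'$ is not an exit, then $\cK_{w'}$ is the orthogonal sum of the images that it contains. So the images of the outgoing vectors form an \textit{incoming} basis of $\cK_{w'}$.

\textit{Twists.} Let $\cK$ be either $\cK_w$ with $w$ ordinary, or $\cK^{\rm en}_\gamma\oplus\cK^{\rm ex}_\gamma$. Let $g$ be the corresponding block length. Each level $t^j\cK$, $0\le j<g$, lies in a single space $P_\sigma\cH$. Choose a unitary $W$ of $\cK$ that maps the incoming vectors bijectively onto the outgoing ones. In the second case $W$ necessarily exchanges $\cK^{\rm en}_\gamma$ and $\cK^{\rm ex}_\gamma$. Choose a unitary $V$ with $V^g=W$ and $\|V-1\|_{\rm op}\le\pi/g$. Define $t'=t$ on each $\cD_\gamma$, and
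\[
t'(t^j\xi)=t^{j+1}V\xi\qquad(\xi\in\cK,\ 0\le j<g).
\]
Then $t'$ is unitary, and $\|t-t'\|_2^2\le\pi^2\int g^{-2}d\mu\le C/h^2$.

For $\xi\in\cK$ we have $t'^j\xi=t^jV^j\xi$ for $0\le j\le g$, and in particular $t'^g\xi=t^gW\xi$. If $\xi$ is incoming, this is again an incoming vector. Hence the vectors $t'^j\xi$, with $\xi$ incoming and $0\le j<g$, are orthonormal eigenvectors of $P$ permuted by $t'$. On their span all conjugates of $P$ by powers of $t'$ commute.

The orthogonal complement of this span is the sum over $\gamma$ of the spaces
\[
\cD_\gamma\oplus\bigoplus_{0\le j<|z_\gamma|}t'^j\cK^{\rm ex}_\gamma .
\]
Grade such a space by $\Z/|\gamma|$, using the place of $0$ in $\gamma$ on $\cD_\gamma$ and giving $t'^j\cK^{\rm ex}_\gamma$ degree $j$. Since $t'^{|z_\gamma|}\cK^{\rm ex}_\gamma=t^{|z_\gamma|}\cK^{\rm en}_\gamma$ lies in the degree zero part of $\cD_\gamma$, the operator $t'$ preserves this space and raises the degree by one. The value of $P$ depends only on the degree. So the conjugates of $P$ commute here too.
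\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{A}]
Let $\pi$ be a $(C\ell,\delta)$-representation of $A\wr\Z$, and let $t$ be the image of the generator of $\Z$.

Suppose that $A$ is finite. Each $g\in A^{[0,\ell]}$ is represented by a word of length $O(\ell)$; let $\phi(g)$ be its image under $\pi$. The hypotheses of Proposition \ref{local} are then relations of length $O(\ell)$. Apply Proposition \ref{local}, and then Proposition \ref{berg} to $t_1$ and the spectral measurement of $\alpha$. The pair $(\alpha,t')$ is a representation of $A\wr\Z$, so $\pi$ is $C(\ell^{-1}+\sqrt\ell\,\delta)$-correctable.

In general, let $a_1,\dots,a_m$ be the images of generators of the cyclic factors of $A$. Apply Lemma \ref{round} with $k=\ell$. Put $\Gamma=(\Z/k)^m$ and
\[
\phi(g)=\prod_{j=0}^\ell t^{-j}\tilde a_1^{\,g_{1j}}\cdots\tilde a_m^{\,g_{mj}}t^j .
\]
The hypotheses of Proposition \ref{local} hold with error $C\ell^{5/2}\delta^{1/5}$. Apply the two propositions, and then fix the orders of the torsion generators of $A$. This shows that $\pi$ is $C(\ell^{-1}+\ell^3\delta^{1/5})$-correctable. In both cases, take $\ell$ to be a large constant times $1/\eps$.
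\end{proof}

\section{Monomial bases}\label{mono}

A unitary is \textit{monomial} in an orthonormal basis if it permutes the lines spanned by the basis vectors.

\begin{dfn}
A \textit{$\delta$-system} $(u_1,\dots,u_d;\cV)$ consists of unitaries $u_i$ and a finite set $\cV$ of unitaries containing the group commutators $[u_i,u_j]$, $i<j$. We require that $v^w$ and $v'$ commute up to $\delta$ for all $v,v'\in\cV$ and all words $w$ in the $u_i^{\pm1}$ of length at most $1/\delta$.
\end{dfn}

\begin{prop}\label{main}
For $d,m\ge1$ there are $C,\alpha>0$ with the following property. Every $\delta$-system $(u_1,\dots,u_d;\cV)$ with $|\cV|\le m$ has an orthonormal basis in which each $u_i$ is within $C\delta^\alpha$ of a monomial unitary and each $v\in\cV$ is within $C\delta^\alpha$ of a diagonal unitary.
\end{prop}

The proof is by induction on $d$ and occupies this section. Constants may depend on $d$ and $m$. Put $B_s=[-s,s]^d\cap\Z^d$, and let $U_q=u_1^{q_1}\cdots u_d^{q_d}$ be the ordered lift of $q\in\Z^d$. The group $\Z^d$ acts on $\Sigma^{\Z^d}$ by $(px)(q)=x(p+q)$. A measurement indexed by $\Sigma^{B_{2R}}$ assigns a projection $E(S)$ to each $S\subset\Sigma^{\Z^d}$ depending only on $B_{2R}$. We put $\mu(S)=\tr E(S)$.

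\subsection{Construction of the patterns}

\begin{lem}\label{window}
Let $R\ge2$ and $0<\eta\le1/2$. If $\delta\le(\eta/R)^C$, there are an alphabet $\Sigma$ and a measurement $E$ indexed by $\Sigma^{B_{2R}}$ such that the following hold.
\begin{enumerate}
\item Each $v\in\cV$ is within $\eta$ of a unitary that is scalar on each $E(\{x(0)=\sigma\})\cH$.
\item If $6ds\le R$ and $p,p'\in B_s$, then $U_{p+p'}^{-1}U_{p'}U_p$ is within $\eta$ of a unitary that is scalar on each $E([c])\cH$, $c\in\Sigma^{B_{6ds}}$.
\item If $p\in B_R$ and $\mathcal S$ is a partition into sets depending only on $B_R$, then
\[
\sum_{S\in\mathcal S}\|U_pE(S)U_p^{-1}-E(pS)\|_2^2\le\eta^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $v_q=U_q^{-1}vU_q$. Let $w$ be a word of length $s\le CR$ with image $p\in\Z^d$. Sorting its letters writes $w$ as $U_p$ times at most $s^2$ conjugates of the $[u_i,u_j]^{\pm1}$ by words of length at most $s+2$. Hence
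\begin{equation}\label{sort}
\|v^w-v_p\|_2\le s^2\delta\qquad(v\in\cV).
\end{equation}
In particular, for $p,q\in B_{2R}$ the unitary $U_p^{-1}v_qU_p$ is within $\delta_1=CR^2\delta$ of $v_{p+q}$. The $v_q$ with $v\in\cV$ and $q\in B_{2R}$ commute up to $\delta$.

Apply Lemma \ref{round} with $\delta_1$ and an integer $k$. For $g\in(\Z/k)^{\cV\times B_{2R}}$, let $\phi(g)$ be the product of the $U_q^{-1}\tilde v^{\,g(v,q)}U_q$ in a fixed order. This map is multiplicative up to $\gamma=CR^{2d}\sqrt k\,\delta_1^{1/5}$. Moreover, $U_p^{-1}\phi(g)U_p$ is within $C\gamma$ of the value of $\phi$ at the translate of $g$ by $p$, whenever this translate is supported in $B_{2R}$. Let $E$ be the spectral measurement of the representation given by Corollary \ref{GHab}, with $\Sigma$ the dual of $(\Z/k)^\cV$.

Lemma \ref{meas}(i),(ii) give (iii) with $C\gamma$ in place of $\eta$. Each $v_q$ is within $C(k^{-1}+\gamma)$ of a unitary that depends only on $x(q)$. This gives (i). It also gives (ii), by sorting the letters of $U_{p+p'}^{-1}U_{p'}U_p$ and using \eqref{sort}. All errors are at most $\eta$ if $k$ is a large power of $R/\eta$ and $1/\delta$ is a much larger one.
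\end{proof}

\begin{lem}\label{lattice}
Let $\ell\ge2$ and $\Pi\subset B_\ell$. The group generated by $\Pi$ has a basis $b_1,\dots,b_k\in B_{d\ell}$ such that each $b_j$ is a sum of at most $\ell^C$ elements of $\pm\Pi$, and each element of $\Pi$ is a sum of at most $\ell^C$ vectors $\pm b_j$.
\end{lem}

\begin{proof}
Let $\Lambda$ be this group, and let $\Lambda_0$ be generated by a maximal independent subset $r_1,\dots,r_k$ of $\Pi$. By the Hermite normal form, $\Lambda$ has a basis of real combinations of the $r_j$ with coefficients in $[0,1]$. Every coset of $\Lambda_0$ in $\Lambda$ meets $B_{d\ell}$, so the index is at most $\ell^C$. Thus each $b_j$ is congruent modulo $\Lambda_0$ to a sum of at most $\ell^C$ elements of $\Pi$. Cramer's rule bounds all remaining coefficients by $\ell^C$.
\end{proof}

\subsection{Construction of the tiles}

Let $L$ be a large integer and $\ell=2L+1$. Put $\eta=L^{-K}$, where $K$ will be chosen at the very end; no constant $C$ below depends on $K$. Let $s\ge d\ell$ be a fixed power of $L$ such that $B_s$ contains all partial sums of the sums in Lemma \ref{lattice}. Put $J=\lceil|B_\ell|\eta^{-2}\rceil$ and $R=3Js$.

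Lemma \ref{window} applies once $\delta\le L^{-K'}$, where $K'$ depends only on $d$, $m$ and $K$. Under this assumption we shall find a basis with error $CL^{-1/2}$. This will prove Proposition \ref{main}.

For a multiple $W$ of $s$ put $W'=W+s$. Let $Z$ be the set of $z$ such that, for some $r\in B_\ell$, the patterns $rz$ and $z$ agree on $B_W$ but not on $B_{W'}$. For given $z$ and $r$ this happens for at most one $W$. So we can fix $W\in[Js,2Js)$ with $\mu(Z)\le\eta^2$.

Put $\nu(x)=x|_{B_W}$, and let $m_x$ be the law of $\nu((-p)x)$ for a uniform $p\in B_L$. It depends only on $x|_{B_{W+L}}$. For the standard basis vectors $e_i$ we have $\|m_x-m_{e_ix}\|_1\le1/L$. By Lemma \ref{sample}, we can choose $\nu^*(x)$ in the support of $m_x$, as a function of $m_x$, such that
\begin{equation}\label{boundary}
\mu\{x\mid\nu^*(x)\ne\nu^*(e_ix)\}\le d/L\qquad(1\le i\le d).
\end{equation}
Let $p(x)$ be the first $p\in B_L$, in a fixed order, with $\nu((-p)x)=\nu^*(x)$. Let $c(x)$ be the restriction of $(-p(x))x$ to $B_{W'}$. We call the values $(c,p)$ of $x\mapsto(c(x),p(x))$ \textit{atoms}. The atoms with a common $c$ form a tile.

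For an atom $(c,p)$, the translated cylinder $p[c]$ determines $x|_{B_{W+L+1}}$. Hence the level set of $(c,p)$ is exactly $p[c]$, and $\nu^*(x)$, $\nu^*(e_ix)$ and $p(e_ix)$ are constant on it. For $c\in\Sigma^{B_{W'}}$ put $E_c=E([c])$ and $n_c=\rk E_c$, and define the set of periods
\[
\Pi(c)=\{r\in B_\ell\mid c(r+q)=c(q)\text{ for all }q\in B_W\}.
\]
Call an atom $(c,p)$ \textit{$i$-good} if $[c]\not\subset Z$ and $\nu^*(e_ix)=\nu^*(x)$ on $p[c]$.

\begin{lem}\label{good}
If $(c,p)$ is $i$-good, then there is an atom $(c,p')$ with $p+e_i-p'\in\Pi(c)$.
\end{lem}

\begin{proof}
Take $z\in[c]\setminus Z$. Put $x=pz$, $p'=p(e_ix)$ and $r=p+e_i-p'$. Then $(-p')e_ix=rz$ and $\nu(rz)=\nu^*(e_ix)=\nu^*(x)=\nu(z)$, so $r\in\Pi(c)$. Since $z\notin Z$, we have $rz\in[c]$, that is, $c(e_ix)=c$.
\end{proof}

Let $\eps_c^2$ be the sum of the squared norms $\|\cdot\|_F^2$ of the following operators, where $\lambda=\lambda(c,p,p')\in\T$ is the scalar from Lemma \ref{window}(ii):
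\begin{align}
&(U_{p'}U_p-\lambda U_{p+p'})E_c&&(p,p'\in B_s),\label{E1}\\
&(1-E_c)U_rE_c&&(r\in\Pi(c)),\label{E2}\\
&U_pE_cU_p^{-1}-E(p[c])&&(p\in B_L).\label{E3}
\end{align}
We claim that
\begin{equation}\label{sum}
\sum_c\eps_c^2\le L^C\eta^2n .
\end{equation}
For \eqref{E1} and \eqref{E3} this follows from Lemma \ref{window}(ii),(iii). For \eqref{E2}, the norm equals $\|(1-U_r^{-1}E_cU_r)E_c\|_F$. By Lemma \ref{window}(iii) we may replace $U_r^{-1}E_cU_r$ by $E((-r)[c])$, and then the squared norm is at most $n\mu([c]\cap Z)$.

\subsection{Construction of the basis}

\begin{lem}\label{fibre}
There is $0<\beta\le1$, depending only on $d$, with the following property. Each $E_c\cH$ has an orthonormal basis $\cB_c$ such that, for all $r\in\Pi(c)$, the operator $U_rE_c$ is at $\|\cdot\|_F$-distance at most
\[
f_c=L^Cn_c^{(1-\beta)/2}\eps_c^\beta
\]
from a unitary of $E_c\cH$ that is monomial in $\cB_c$.
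\end{lem}

\begin{proof}
We may assume $n_c>0$ and $\eps_c\le\sqrt{n_c}$, since otherwise any basis works. Write $X\sim Y$ if $\|(X-\lambda Y)E_c\|_F\le L^C\eps_c$ for some $\lambda\in\T$. By \eqref{E1} we have $U_{-p}\sim U_p^{-1}$ for $p\in B_s$, and
\begin{equation}\label{prod}
U_{p_j}\cdots U_{p_1}\sim U_{p_1+\dots+p_j}
\end{equation}
for all the sums in Lemma \ref{lattice}, which we apply to $\Pi(c)$.

On unitaries, the function $X\mapsto\|(1-E_c)XE_c\|_F$ is subadditive under products and invariant under inversion. By \eqref{E2} and \eqref{prod} it is at most $L^C\eps_c$ at each $U_{b_j}$. The polar decomposition of $E_cU_{b_j}E_c$ therefore gives a unitary $w_j$ of $E_c\cH$ with $U_{b_j}\sim w_j$, and hence $U_{-b_j}\sim w_j^{-1}$. By \eqref{E1} we get $w_iw_j\sim w_jw_i$. By \eqref{prod}, each $U_r$ with $r\in\Pi(c)$ is equivalent to a word of length at most $L^C$ in the $w_j^{\pm1}$. It remains to make $w_1,\dots,w_k$ almost monomial.

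If $k\le1$, diagonalize. This covers the case $d=1$. If $k\ge2$, put $\gamma=L^C\eps_c/\sqrt{n_c}$; we may assume $\gamma\le1$. In the normalized norm of $E_c\cH$, each $[w_i,w_j]$ is within $\gamma$ of a scalar. So the conjugate of $w_1$ by a word of length $l$ is within $l\gamma$ of a scalar multiple of $w_1$. Therefore
\[
\bigl(w_2,\dots,w_k;\ \{w_1\}\cup\{[w_i,w_j]\mid2\le i<j\le k\}\bigr)
\]
is a $C\sqrt\gamma$-system. Since $k-1<d$, the induction hypothesis gives a basis in which every $w_j$ is within $C\gamma^\beta$ of a monomial unitary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
For each atom $(c,p)$, apply Lemma \ref{meas}(v) to the basis $U_p\cB_c$ and the projection $E(p[c])$. This gives a basis $\cB_{c,p}$ of $E(p[c])\cH$. The union $\cB$ of these is an orthonormal basis of $\cH$. Since $x(0)$ is constant on each $p[c]$, every $v\in\cV$ is within $\eta$ of a diagonal unitary.

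Let $\Delta(\zeta)$ be the distance from a vector $\zeta$ to the union of the lines spanned by elements of $\cB$. By \eqref{E3} and Lemma \ref{meas}(v), every atom $(c,p)$ satisfies
\begin{gather*}
\sum_{\xi\in\cB_c}\Delta(U_p\xi)^2\le C\eps_c^2,\\
\sum_{\zeta\in\cB_{c,p}}\Delta(u_i\zeta)^2\le C\eps_c^2+2\sum_{\xi\in\cB_c}\Delta(u_iU_p\xi)^2 .
\end{gather*}
Suppose that $(c,p)$ is $i$-good. Take $p'$ from Lemma \ref{good}, and put $r=p+e_i-p'$. By \eqref{E1} and Lemma \ref{fibre}, the operator $u_iU_pE_c$ is at $\|\cdot\|_F$-distance at most $2\eps_c+f_c$ from $U_{p'}M$, where $M$ is a monomial unitary of $E_c\cH$. The first inequality for $(c,p')$ and the second for $(c,p)$ give
\[
\sum_{\zeta\in\cB_{c,p}}\Delta(u_i\zeta)^2\le C(\eps_c^2+f_c^2).
\]
Each $c$ occurs in at most $|B_L|$ atoms. By \eqref{sum} and concavity, we have $\sum_cf_c^2\le L^C\eta^{2\beta}n$.

An atom that is not $i$-good contributes at most its rank. The atoms with $\nu^*(e_ix)\ne\nu^*(x)$ have total rank at most $dn/L$, by \eqref{boundary}. Those with $[c]\subset Z$ have total rank at most $L^C\eta^2n$, because $\rk E(p[c])\le n_c+\eps_c^2$. Altogether
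\[
\frac1n\sum_{\zeta\in\cB}\Delta(u_i\zeta)^2\le\frac dL+L^C\eta^{2\beta}.
\]
We now choose $K$ so that the right-hand side is at most $(d+1)/L$.

If $\Delta(u_i\zeta)^2<1/2$, there is a unique $\zeta'\in\cB$ with $|\langle u_i\zeta,\zeta'\rangle|^2>1/2$, and $\zeta\mapsto\zeta'$ is injective. Extend this map to a permutation of $\cB$, and choose the best phases. The resulting monomial unitary $M_i$ satisfies $\|u_i\zeta-M_i\zeta\|^2\le8\Delta(u_i\zeta)^2$ for all $\zeta\in\cB$. Thus $\|u_i-M_i\|_2\le CL^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{pfB}

In both cases it suffices to show that every $(C/\delta,\delta)$-representation is $C\delta^\alpha$-correctable for some $\alpha>0$.

\subsection{Free metabelian groups}

The images $u_1,\dots,u_d$ of the free generators, together with their commutators, form a $\delta$-system. Proposition \ref{main} gives monomial unitaries $D_i\sigma_i$ within $\eps_0=C\delta^\alpha$ of $u_i$, with $D_i$ diagonal and $\sigma_i$ a permutation matrix. Their commutators are within $C\eps_0$ of diagonal unitaries. So $[\sigma_i,\sigma_j]$ moves a proportion at most $C\eps_0^2$ of the basis.

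By Theorem \ref{BM} there are commuting permutations $\sigma_i'$ with $\|\sigma_i-\sigma_i'\|_2\le C\eps_0^\beta$. The group generated by the $D_i\sigma_i'$ has diagonal commutator subgroup, so it is metabelian. Hence these matrices define a representation of $F_d/F_d''$.\qed

\subsection{Wreath products}

Choose generators of cyclic factors of $A$ and of $Q$, and let $s_1,\dots,s_d$ be those of $Q$. Apply Proposition \ref{main} to their images $u_i$, with $\cV$ consisting of the $[u_i,u_j]$ and the images of the generators of $A$. After fixing orders, we get a diagonal representation of $A$ and monomial unitaries $M_i$, all within $\eps_0=C\delta^\alpha$ of the given matrices. It remains to replace the $M_i$ by a nearby monomial representation of $Q$, since the conjugates of $A$ are then diagonal.

Let $(\zeta_y)_{y\in Y}$ be the basis, and write $M_i\zeta_y=\theta_i(y)\zeta_{\sigma_iy}$. Apply Proposition \ref{main} to the $C\eps_0$-system $(1;\{M_1,\dots,M_d\})$ and fix orders. We obtain a second orthonormal basis $(\psi_\omega)$, with coordinates $\psi_\omega(y)$, and characters $\chi_\omega$ of $Q$ such that
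\[
\frac1n\sum_y\kappa_i(y)^2\le\eps_1^2,\qquad
\kappa_i(y)^2=\sum_\omega|\theta_i(y)\psi_\omega(y)-\chi_\omega(s_i)\psi_\omega(\sigma_iy)|^2 .
\]
Here $\eps_1=C\eps_0^{\alpha'}$ with $0<\alpha'\le1$, and we may assume $\eps_0\le\eps_1\le1$.

The probability vectors $m_y(\omega)=|\psi_\omega(y)|^2$ satisfy $\|m_y-m_{\sigma_iy}\|_1\le2\kappa_i(y)$. Sample $\omega_y$ by Lemma \ref{sample}, and let $f(y)$ be the phase of $\psi_{\omega_y}(y)$. Then $\omega_y\ne\omega_{\sigma_iy}$ with probability at most $2\kappa_i(y)$. The inequality $\bigl|a/|a|-b/|b|\bigr|\le2|a-b|/|a|$ gives
\[
\mathbb E\Bigl[1_{\{\omega_y=\omega_{\sigma_iy}\}}\,\bigl|\theta_i(y)f(y)-\chi_{\omega_y}(s_i)f(\sigma_iy)\bigr|^2\Bigr]\le4\kappa_i(y)^2 .
\]
Fix an outcome for which the sum of these two kinds of errors, over all $i$ and $y$, is at most $C\eps_1n$. Put $Y_\omega=\{y\mid\omega_y=\omega\}$. In the basis $(f(y)\zeta_y)$, each $M_i$ is then within $C\sqrt{\eps_1}$ of $\bigoplus_\omega\chi_\omega(s_i)\sigma_{i,\omega}$, where $\sigma_{i,\omega}$ is a permutation of $Y_\omega$.

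Since the $\chi_\omega$ are characters, the permutations $\bigoplus_\omega\sigma_{i,\omega}$ satisfy the relators of $Q$ outside a proportion $C\eps_1$ of $Y$. Apply Theorem \ref{BM} on each $Y_\omega$. By concavity, a change on a proportion at most $C\eps_1^\beta$ of $Y$ gives actions $\sigma'_{i,\omega}$ of $Q$. The matrices $\bigoplus_\omega\chi_\omega(s_i)\sigma'_{i,\omega}$ form the required representation.\qed

\section{Lower bounds}\label{low}

For base group $\Z$ and lamp group $\Z/2$, the linear lower bound is due to \cite{DV26}. The next proposition gives it for all lamp groups, and also gives Theorem \ref{C}. The use of a spectral gap to obstruct stability follows \cite{BL20,I20}. The last step of the proof is the three-prover commutation trick of \cite{KKMTV11}.

\begin{prop}\label{gap}
Let $A$ be a non-trivial finitely generated abelian group, and let $\Gamma$ have a finite generating set $S$. Let $\bar\Gamma$ be a finite quotient that is not covered by the ball of radius $r$. Let $0<\kappa\le1$ satisfy
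\[
\kappa\max_{g\in\bar\Gamma}\|g\xi-\xi\|\le\max_{s\in S}\|s\xi-\xi\|
\]
for all vectors $\xi$ in all unitary representations of $\bar\Gamma$. Then $A\wr\Gamma$ has an $(r,0)$-representation that is not $\kappa/C$-correctable, where $C$ depends only on $A$.
\end{prop}

\begin{proof}
Fix a non-trivial generator $a$ of $A$, and representations $\alpha,\beta$ of $A$ on $\mathbb C^2$ such that $\alpha(a)\beta(a)$ and $\beta(a)\alpha(a)$ are not proportional. Take $z\in\bar\Gamma$ outside the ball of radius $r$. Put $\cK=\bigotimes_{q\in\bar\Gamma}\mathbb C^2$, and let $\theta_q$ be the representation of $A$ acting by $\alpha$ on the factor $q$ and by $\beta$ on the factor $qz$. On $\ell^2(\bar\Gamma)\otimes\cK$, let $A$ act by $\bigoplus_q\theta_q$ and let $\Gamma$ act by right translations. Call this map $\pi$.

The conjugate of $\pi|_A$ by $g$ is $\bigoplus_q\theta_{qg}$. It commutes with $\pi|_A$ unless $g$ maps to $z^{\pm1}$. So $\pi$ is an $(r,0)$-representation. Put $X=\pi(a)$ and $Y=\pi(z)X\pi(z)^{-1}$. By the choice of $\alpha$ and $\beta$, we have $\|XY-YX\|_2\ge1/C$.

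Suppose that a representation $\rho$ is within $\eps$ of $\pi$ on the generators. Let $E_j$ be the minimal projections of the commutative algebra generated by $\rho(\bigoplus_\Gamma A)$, and put
\[
\Xi=\sum_j(n\rk E_j)^{-1/2}E_j\otimes E_j ,
\]
where $n$ is the dimension. Multiplying $\Xi$ on either side by $T\otimes1$ or $1\otimes T$ gives a matrix of Frobenius norm $\|T\|_2$. Since $\Xi$ commutes with $\rho(s)\otimes\rho(s)$, conjugation by $\pi(s)\otimes\pi(s)$ moves $\Xi$ by at most $4\eps$. Hence conjugation by $\pi(z)\otimes\pi(z)$ moves it by at most $4\eps/\kappa$.

Let $T_1$, $T_2$ and $T_3$ denote left multiplication by $T\otimes1$, left multiplication by $1\otimes T$, and right multiplication by $T\otimes1$. Operations with different indices commute. For $T=\rho(a)$ the three matrices $T_i\Xi$ are equal. So the $X_i\Xi$ are within $2\eps$ of one another in the Frobenius norm, and the $Y_i\Xi$ are within $10\eps/\kappa$ of one another. Up to errors of $C\eps/\kappa$, we get
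\[
X_1Y_1\Xi\approx Y_2X_1\Xi\approx Y_2X_3\Xi\approx X_3Y_1\Xi\approx Y_1X_1\Xi .
\]
Thus $\|XY-YX\|_2\le C\eps/\kappa$, and so $\eps\ge\kappa/C$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{A} and of Theorem \ref{C}]
For $\Gamma=\Z$, take $\bar\Gamma=\Z/(2r+2)$ and $\kappa=1/(r+1)$. This gives $\SRad_{A\wr\Z}(x)\ge x/C$ for large $x$.

Under the hypothesis of Theorem \ref{C}, a single $\kappa>0$ works for every $r$, so $A\wr\Gamma$ is not HS-stable. Non-abelian free groups satisfy this hypothesis because the groups $\mathrm{SL}_2(\Z/p)$, with the two elementary generators, form a family of expanders \cite{L94}.
\end{proof}

\end{document}
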